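\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vrb}{\overline{\varrho}}
\newcommand{\vtb}{\overline{\vartheta}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vph}{\boldsymbol{\varphi}}
\newcommand{\Ht}{\mathbf{H}_t}
\newcommand{\Hpt}{\mathbf{H}^{\perp}_t}
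\newcommand{\tS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\title{Low stratification of a heat-conducting fluid\\ in a moving domain of variable volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We pass to the low Mach number limit in the Navier--Stokes--Fourier system with low stratification and ill-prepared data, on a bounded domain with an arbitrary prescribed motion. This removes the hypothesis of constant volume from a theorem of Kreml, M\'acha, Ne\v{c}asov\'a and Wr\'oblewska-Kami\'nska. The limit is an Oberbeck--Boussinesq system built over an adiabatically compressed state. We also determine the lack of compactness, which is a sum of Neumann modes. In the absence of three-wave resonances, a property which we prove for generic motions, the energies of these modes obey an explicit linear law. For such motions the velocity converges strongly if and only if the data are well prepared, and the limit satisfies Leray's energy inequality for all strongly convergent data. These statements are global in time and require no regularity of the limit.
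\end{abstract}

\section{Introduction}\label{s:intro}

Low Mach number limits were first justified for strong solutions, see Klainerman and Majda \cite{KM}. For global weak solutions and ill-prepared data the barotropic limit is due to Lions and Masmoudi \cite{LM}. Feireisl and Novotn\'y \cite{FN} treated the full Navier--Stokes--Fourier system and obtained the Oberbeck--Boussinesq system in the regime of low stratification.

On a domain with prescribed motion the barotropic limit was carried out by Feireisl et al.\ \cite{FKNNS}. The full system was treated by Kreml, M\'acha, Ne\v{c}asov\'a and Wr\'oblewska-Kami\'nska \cite{KMNW}, whose paper is the closest to ours. Both works assume that the volume of the domain is constant. This excludes the basic example of a gas under a piston, although the existence theory \cite{KMNW2} covers variable volume. Formal asymptotics predict in this case a limit velocity of spatially constant divergence, see Klein \cite{Kl}. The later work known to us goes in other directions: Dirichlet conditions for the temperature on a fixed domain \cite{BFO,FF}, strong solutions on fixed domains \cite{Su,OW}, and flow around a rotating rigid body \cite{ENO}.

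For weak solutions with slip conditions, the arguments of \cite{FN,KMNW,FF} show that acoustic waves do not affect the limit equations, but they do not determine these waves. Strong convergence is obtained by the relative energy method, as in \cite{BFO}, for well-prepared data and as long as the target system has a regular solution. The evolution of the acoustic waves has been described on the torus by Schochet \cite{Sch}, Masmoudi \cite{Ma} and Danchin \cite{Da}. Averaging with a time-dependent spectrum, and the role of generic non-resonance in it, are studied by M\'etivier and Schochet \cite{MS}.

The first aim of this paper is to prove the theorem of \cite{KMNW} for every motion. The second is to decide when the convergence is strong. We show for every motion that well-prepared data are necessary. For non-resonant motions, which are generic, we show that they are also sufficient, even past possible singularities of the limit. We do not know whether sufficiency in this generality holds for resonant motions. For those we prove it only for strongly convergent data and a regular limit.

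The rest of this section introduces the primitive system. Section \ref{s:target} contains the target system and the results. In Section \ref{s:lowmach} we derive uniform estimates. The boundary now does work of order $\ep^{-2}$ on the fluid, and we cancel it by measuring the energy relative to a moving isentropic state. Section \ref{s:convec} deals with the convective term and shows that no acoustic energy is hidden in concentrations or fine oscillations of the density. The energy of the acoustic modes is computed in Section \ref{s:energy}, and genericity is proved in Section \ref{s:generic}.

\subsection{Primitive system}

Let $\Omega_0\subset\R^3$ be a bounded domain of class $C^{2+\nu}$, $0<\nu<1$, and let
\[
\vV\in C^1([0,T];C^3_c(\R^3;\R^3)),\qquad F\in W^{1,\infty}(\R^3).
\]
No condition is imposed on $\Div\vV$. We denote by $\vX$ the flow of $\vV$ and set $\Omega_t=\vX(t,\Omega_0)$, $\Gamma_t=\partial\Omega_t$ and $Q_\tau=\bigcup_{0<t<\tau}\{t\}\times\Omega_t$. In $Q_T$ we consider
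\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{p1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\ep^{-2}\nabla p&=\Div\tS+\ep^{-1}\vr\nabla F,\label{p2}\\
\partial_t(\vr s)+\Div(\vr s\vu)-\Div\Big(\frac{\kappa(\vt)}{\vt}\nabla\vt\Big)&=\sigma_\ep\ge\frac1\vt\Big(\ep^2\tS:\nabla\vu+\frac{\kappa(\vt)}{\vt}|\nabla\vt|^2\Big),\label{p3}
\end{align}
together with the total energy balance \eqref{w4} below and the boundary conditions
\begin{equation}\label{bc}
(\vu-\vV)\cdot\vn=0,\qquad(\tS\vn)\times\vn=0,\qquad\nabla\vt\cdot\vn=0\qquad\text{on }\Gamma_t.
\end{equation}
The initial data are $\vrb_0+\ep\vr^{(1)}_{0,\ep}$, $\vu_{0,\ep}$ and $\vtb_0+\ep\vt^{(1)}_{0,\ep}$, where $\vrb_0,\vtb_0>0$ are constants and
\begin{equation}\label{data}
\int_{\Omega_0}\vr^{(1)}_{0,\ep}=\int_{\Omega_0}\vt^{(1)}_{0,\ep}=0,\qquad
(\vr^{(1)}_{0,\ep},\vu_{0,\ep},\vt^{(1)}_{0,\ep})\to(\vr^{(1)}_0,\vu_0,\vt^{(1)}_0)\ \text{ weakly}^*\text{ in }L^\infty(\Omega_0).
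\end{equation}

Function spaces on the moving domain are defined by composition with $\vX(t,\cdot)$. We abbreviate $L^2(0,T;L^6(\Omega_t))$ to $L^2L^6$, and so on. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ do not depend on $\ep$, $t$, $x$, and $\ep$ is always sufficiently small.

\subsection{Hypotheses}\label{s:hyp}

We use the constitutive hypotheses of \cite{KMNW}. The viscous stress is
\[
\tS(\vt,\nabla\vu)=\mu(\vt)\big(\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I\big)+\eta(\vt)\Div\vu\,\mathbb I,
\]
and $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy $\mu\simeq1+\vt$, $|\mu'|\lesssim1$, $0\le\eta\lesssim1+\vt$, $\kappa\simeq1+\vt^3$. The functions
\[
p=p_M+\frac a3\vt^4,\qquad e=e_M+\frac{a\vt^4}{\vr},\qquad s=s_M+\frac{4a\vt^3}{3\vr},\qquad a>0,
\]
belong to $C^2((0,\infty)^2)$ and obey Gibbs' equation $\vt Ds=De+pD(1/\vr)$. (Second derivatives are also used in \cite[Section 4.3]{KMNW}.) Further,
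\[
\partial_\vr p_M>0,\qquad0<\partial_\vt e_M\lesssim1,\qquad\lim_{\vt\to0+}e_M(\vr,\vt)>0,\qquad|\vr\,\partial_\vr e_M|\lesssim e_M.
\]
Finally, there are $0<K_1<K_2$ and $P\in C^1[0,\infty)$ with $P(0)=0$, $P'(0)>0$, such that $p_M=\vt^{5/2}P(\vr\vt^{-3/2})$ if $\vr\vt^{-3/2}\notin(K_1,K_2]$, and $p_M=\frac23\vr e_M$ if $\vr\vt^{-3/2}>K_2$. These hypotheses imply, see \cite[Section 3.2]{FN},
\begin{equation}\label{growth}
1+p\simeq1+\vr e\simeq1+\vr^{5/3}+\vt^4,\qquad\vr|s|\lesssim\vt^3+\vr(1+|\log\vr|+|\log\vt|).
\end{equation}

\subsection{Variational formulation of the primitive system}

For a vector field $\vph$ put
\[
\mathcal K[\vph]=\vr\vu\cdot\partial_t\vph+(\vr\vu\otimes\vu-\tS):\nabla\vph+\ep^{-2}p\Div\vph+\ep^{-1}\vr\nabla F\cdot\vph.
\]
A variational solution consists of $\vr\ge0$, $\vu$, $\vt>0$ and a measure $\sigma_\ep$ obeying the inequality in \eqref{p3}. We require $\vr\in L^\infty L^{5/3}\cap L^r(Q_T)$ for some $r>\frac53$, $\vt\in L^\infty L^4$, $\vu,\vt,\log\vt\in L^2W^{1,2}$, $(\vu-\vV)\cdot\vn=0$, integrability of the terms below, and, for a.a.\ $\tau\in(0,T)$,
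\begin{gather}
\Big[\int_{\Omega_t}B(\vr)\varphi\Big]_0^\tau=\int_{Q_\tau}\Big(B(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)-(\vr B'(\vr)-B(\vr))\varphi\Div\vu\Big),\label{w1}\\
\Big[\int_{\Omega_t}\vr\vu\cdot\vph\Big]_0^\tau=\int_{Q_\tau}\mathcal K[\vph],\label{w2}\\
\Big[\int_{\Omega_t}\vr s\varphi\Big]_0^\tau=\int_{Q_\tau}\Big(\vr s(\partial_t\varphi+\vu\cdot\nabla\varphi)-\frac{\kappa(\vt)}\vt\nabla\vt\cdot\nabla\varphi\Big)+\int_{\overline{Q_\tau}}\varphi\dd\sigma_\ep,\label{w3}\\
\Big[\int_{\Omega_t}\Big(\frac12\vr|\vu|^2+\frac{\vr e}{\ep^2}-\frac{\vr F}\ep-\vr\vu\cdot\vV\Big)\Big]_0^\tau+\int_{Q_\tau}\mathcal K[\vV]\le0.\label{w4}
\end{gather}
Here $\varphi,\vph\in C^1(\overline{Q_T})$, $\vph\cdot\vn=0$ on $\Gamma_t$, and $B\in C^1[0,\infty)$ is any function with $B(0)=0$ and $\vr B'-B$ bounded. Inequality \eqref{w4} is the energy inequality of \cite{KMNW} with the term $p\Div\vV$ retained. Below, identities containing $\ddt$ are meant in this integrated form, initial values included.

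\begin{Theorem}[{\cite{KMNW2}; see \cite[Theorem 1.1]{KMNW} for the scaling and the force}]
Under the above hypotheses a variational solution $(\vr_\ep,\vu_\ep,\vt_\ep)$ exists on $(0,T)$ for every small $\ep>0$.
\end{Theorem}

Our results apply to any family of variational solutions.

\section{Target system and main results}\label{s:target}

Let $\av f=|\Omega_t|^{-1}\int_{\Omega_t}f\dd x$ and $\tF=F-\av F$. We define the reference state by
\begin{equation}\label{ref}
d(t)=\ddt\log|\Omega_t|,\qquad\vrb(t)=\vrb_0\frac{|\Omega_0|}{|\Omega_t|},\qquad s(\vrb(t),\vtb(t))=\overline s:=s(\vrb_0,\vtb_0).
\end{equation}
The last equation has a unique solution $\vtb\in C^1[0,T]$. Indeed, $\partial_\vt s>0$ and $s\to\infty$ as $\vt\to\infty$. The limit of $s$ as $\vt\to0$ does not depend on $\vr$, because by Gibbs' equation $s_M$ is a function of $\vr\vt^{-3/2}$ where $\vr\vt^{-3/2}>K_2$.

We write $\overline p,\overline e$ for the values of $p,e$ at $(\vrb(t),\vtb(t))$, and we evaluate at the same point
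\[
\alpha=\frac{\partial_\vt p}{\vr\,\partial_\vr p},\quad c_p=\partial_\vt e+\frac{\alpha\vt}\vr\partial_\vt p,\quad c^2=\partial_\vr p+\frac{\vt(\partial_\vt p)^2}{\vr^2\partial_\vt e},\quad\zeta=\frac\vt{c_p},\quad A=c^2\alpha\zeta,\quad\varkappa=\frac{\kappa(\vt)}{\vr\vt}.
\]
These are $C^1$ functions of time, and $c>0$ is the speed of sound. The target system reads
\begin{align}
\Div\vU&=d,\label{OB1}\\
\vrb(\partial_t\vU+\vU\cdot\nabla\vU)+\nabla\Pi-\mu(\vtb)\Delta\vU&=-\vrb\alpha\Theta\nabla F,\label{OB2}\\
\partial_tS+\vU\cdot\nabla S&=\varkappa\Delta\Theta,\qquad S=\Theta/\zeta-\alpha\tF,\label{OB3}
\end{align}
with the boundary conditions \eqref{bc} for $(\vU,\Theta)$. In terms of $\Theta$, equation \eqref{OB3} is
\[
\vrb c_p(\partial_t\Theta+\vU\cdot\nabla\Theta)-\kappa(\vtb)\Delta\Theta-\alpha\vrb\vtb\big(\vU\cdot\nabla F-\av{\vU\cdot\nabla F}\big)=\vrb\vtb\big(\alpha'\tF-(c_p/\vtb)'\,\Theta\big).
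\]
For constant volume the right-hand side vanishes, and we obtain the system of \cite{KMNW}.

The initial velocity $\vU_0$ is the $L^2$-projection of $\vu_0$ onto the affine space of fields with divergence $d(0)$ and normal trace $\vV(0)\cdot\vn$. With derivatives taken at $(\vrb_0,\vtb_0)$, we set
\[
S_0=\partial_\vr s\,\vr_0^{(1)}+\partial_\vt s\,\vt_0^{(1)},\qquad q_0=\big(\partial_\vr p\,\vr_0^{(1)}+\partial_\vt p\,\vt_0^{(1)}\big)/\vrb_0-\tF(0).
\]
The data are called \emph{well prepared} if $\vu_0=\vU_0$ and $q_0=0$.

\begin{Definition}\label{d:weak}
A pair $\vU,\Theta\in L^\infty L^2\cap L^2W^{1,2}$ is a weak solution of the target system if \eqref{OB1} holds, $(\vU-\vV)\cdot\vn=0$, and, with initial values $\vU_0$ and $S_0$,
\begin{align}
\ddt\av{\vU\cdot\vph}&=\av{\vU\cdot(\partial_t+\vU\cdot\nabla)\vph-\vrb^{-1}\tS(\vtb,\nabla\vU):\nabla\vph-\alpha\Theta\nabla F\cdot\vph},\label{OBw1}\\
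\ddt\av{S\varphi}&=\av{S(\partial_t+\vU\cdot\nabla)\varphi-\varkappa\nabla\Theta\cdot\nabla\varphi}\label{OBw2}
\end{align}
for all $\varphi,\vph\in C^1(\overline{Q_T})$ with $\Div\vph=0$ and $\vph\cdot\vn=0$.
\end{Definition}

As $\vrb|\Omega_t|$ is constant, these are the usual weak formulations. Since $\vU\cdot\nabla\Theta\in L^{5/4}(Q_T)$, parabolic maximal regularity applied to $t\Theta$ gives $t\partial_t\Theta,\,t\nabla^2\Theta\in L^{5/4}(Q_T)$. Thus the temperature equation holds almost everywhere, as in \cite{KMNW}.

Let $\Ht$ and $\Hpt$ be the Helmholtz projections on $\Omega_t$, onto solenoidal tangent fields and onto gradients. Let $0<\Lambda_1(t)\le\Lambda_2(t)\le\dots$ be the positive Neumann eigenvalues of $-\Delta$ on $\Omega_t$, with real eigenfunctions $\omega_j$ satisfying $\av{\omega_j\omega_k}=\delta_{jk}$. We put $\lambda_j=\sqrt{\Lambda_j}$ and $\va_j=\nabla\omega_j/\lambda_j$. The fluctuations of temperature and entropy are
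\[
\Theta_\ep=\frac{\vt_\ep-\vtb}\ep,\qquad S_\ep=\frac{\vr_\ep(s(\vr_\ep,\vt_\ep)-\overline s)}{\ep\vrb}.
\]

\begin{Theorem}\label{t:main}
Under the hypotheses of Section \ref{s:intro}, let $(\vr_\ep,\vu_\ep,\vt_\ep)$ be variational solutions. Then
\[
\esssup_{0<t<T}\big(\|\vr_\ep-\vrb\|_{L^{5/3}(\Omega_t)}+\|\vt_\ep-\vtb\|_{L^2(\Omega_t)}\big)\lesssim\ep,
\]
and every sequence $\ep\to0$ has a subsequence along which the following holds.
\begin{itemize}
\item[(i)] $(\vu_\ep,\Theta_\ep)$ converges weakly in $L^2W^{1,2}$ to a weak solution $(\vU,\Theta)$ of the target system.
\item[(ii)] $\Ht[\vu_\ep-\vU]\to0$ in $L^2(Q_T)$ and $S_\ep\to S$ in $L^1(Q_T)$. There are a measurable choice of the eigenfunctions and functions $E_j(t)\ge0$, with $E=\sum_jE_j\in L^\infty(0,T)$, such that weakly in $L^1(Q_T)$
\begin{equation}\label{defect}
(\vu_\ep-\vU)\otimes(\vu_\ep-\vU)\rightharpoonup\sum_jE_j\,\va_j\otimes\va_j,\qquad|\Theta_\ep-\Theta|^2\rightharpoonup(c\alpha\zeta)^2\sum_jE_j\,\omega_j^2.
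\end{equation}
\item[(iii)] If the data are not well prepared, then $E$ is bounded away from zero near $t=0$. In particular, $\vu_\ep$ does not converge strongly in $L^2(Q_T)$.
\end{itemize}
\end{Theorem}

For $\Div\vV=0$, part (i) is \cite[Theorem 2.1]{KMNW}. To describe the functions $E_j$ we introduce the reference velocity
\begin{equation}\label{W}
\vW=\vV+\nabla N_t[\Div\vV],\qquad D_t=\partial_t+\vW\cdot\nabla,
\end{equation}
where $N_t[f]$ is the solution of $-\Delta\Psi=f-\av f$, $\nabla\Psi\cdot\vn=0$, $\av\Psi=0$ in $\Omega_t$. We set
\[
\beta_j=-\av{\va_j\otimes\va_j:\nabla\vW},\qquad\gamma_j=\vrb^{-1}\av{\tS(\vtb,\nabla\va_j):\nabla\va_j}+\varkappa(c\alpha\zeta)^2\Lambda_j\ge0,
\]
and, at $t=0$,
\[
E_j^0=\tfrac12\big(c^{-2}\av{q_0\omega_j}^2+\av{(\vu_0-\vU_0)\cdot\va_j}^2\big),\qquad E^0=\sum_jE_j^0=\tfrac12\av{c^{-2}q_0^2+|\vu_0-\vU_0|^2}.
\]

\begin{Definition}
The motion is non-resonant if, for a.a.\ $t\in(0,T)$, we have $\lambda_i(t)+\lambda_j(t)\ne\lambda_k(t)$ for all $i,j,k\ge1$. Multiple eigenvalues and crossings are allowed.
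\end{Definition}

\begin{Theorem}\label{t:acoustic}
In Theorem \ref{t:main}, let the motion be non-resonant.
\begin{itemize}
\item[(i)] For every smooth $\chi(t,\Lambda)$ vanishing for large $\Lambda$ we have, with initial values $E_j^0$,
\begin{equation}\label{law}
\ddt\sum_j\chi(t,\Lambda_j)E_j=\sum_j\Big(\partial_t\chi+2\beta_j\Lambda_j\partial_\Lambda\chi+\Big(\frac{c'}c+\beta_j-\gamma_j\Big)\chi\Big)(t,\Lambda_j)\,E_j.
\end{equation}
In particular, if $\Lambda_j$ is simple on $[0,\tau]$, then
\begin{equation}\label{adiabatic}
\frac{E_j(t)}{c(t)\lambda_j(t)}=\frac{E_j^0}{c(0)\lambda_j(0)}\exp\Big(-\int_0^t\gamma_j\Big)\qquad\text{for a.a. }t<\tau.
\end{equation}
\item[(ii)] If the data are well prepared, then $(\vu_\ep,\Theta_\ep)\to(\vU,\Theta)$ strongly in $L^2(Q_T)$. Otherwise $E$ is bounded away from zero on $(0,T)$, and $\vu_\ep$ converges strongly on no time interval.
\item[(iii)] If the convergence in \eqref{data} is strong in $L^2(\Omega_0)$, then $\vv=\vU-\vW$ satisfies, for a.a.\ $\tau$ and with $\vv(0)=\vU_0-\vW(0)$, the energy inequality
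\begin{equation}\label{leray}
\mathcal D(\tau):=\Big[\tfrac12\av{|\vv|^2}\Big]_0^\tau+\int_0^\tau\av{\frac{\tS(\vtb,\nabla\vU)}{\vrb}:\nabla\vv+(D_t\vW+\vv\cdot\nabla\vW+\alpha\Theta\nabla F)\cdot\vv}\le0.
\end{equation}
\end{itemize}
\end{Theorem}

Formula \eqref{adiabatic} is the classical adiabatic invariance of energy divided by frequency, corrected by viscous and thermal damping. The point of \eqref{leray} is that the initial acoustic energy $E^0$ does not appear in it.

\begin{Theorem}\label{t:generic}
Fix $\Omega_0$ and an open ball $\mathcal B\supset\overline{\Omega_0}$. Let $\mathcal V$ be the closure in $C^1([0,T];C^3)$ of the smooth fields with compact support in $[0,T]\times\mathcal B$. The fields which generate a non-resonant motion form a dense $G_\delta$ subset of $\mathcal V$.
\end{Theorem}

\begin{Corollary}\label{c:unique}
Let the data converge strongly in $L^2(\Omega_0)$, and let the target system have a solution in $C^1(\overline{Q_T})$. If the motion is non-resonant, the whole family $(\vu_\ep,\Theta_\ep)$ converges weakly to this solution. If the data are well prepared, it converges to it strongly in $L^2(Q_T)$, whatever the motion.
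\end{Corollary}

\section{Low Mach number limit}\label{s:lowmach}

\subsection{Reference velocity and scaled equations}\label{s:scaled}

We have $\vX\in C^1([0,T];C^3)$. Pulled back to $\Omega_0$, the Neumann problem becomes a uniformly elliptic conormal problem with coefficients in $C^1([0,T];C^2)$. Inversion is a smooth map on isomorphisms of Banach spaces, so the Schauder and $L^r$ theories give the following. The map $t\mapsto N_t$ is $C^1$ with values in $\mathcal L(C^\nu,C^{2+\nu})$ and in $\mathcal L(L^r,W^{2,r})$, and $t\mapsto\Ht$ is continuous with values in $\mathcal L(L^r)$, $1<r<\infty$.

Since $\av{\Div\vV}=d$, it follows that
\begin{equation}\label{Wprop}
\vW\in C^1(\overline{Q_T}),\qquad\Div\vW=d,\qquad(\vW-\vV)\cdot\vn=0,\qquad\ddt\av f=\av{D_tf}
\end{equation}
for Lipschitz $f$. The last identity is the transport theorem. By Gibbs' equation, at the reference state
\begin{equation}\label{thermo}
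Dp=c^2D\vr+\vrb A\,Ds,\qquad D\vt=\zeta\big(Ds+\alpha\,Dp/\vrb\big),\qquad\text{so that}\quad\vtb'=-dA,\quad\overline e'=-d\,\overline p/\vrb.
\end{equation}

We drop the index $\ep$ from $\vr_\ep$ and $\vt_\ep$, and put
\begin{gather*}
R_\ep=\frac{\vr-\vrb}{\ep\vrb},\quad q_\ep=c^2R_\ep+AS_\ep-\tF,\quad\vv_\ep=\vu_\ep-\vW,\quad\vm_\ep=\frac{\vr}{\vrb}\vv_\ep,\quad\ell_\ep=\frac1\ep\log\frac{\vt}{\vtb},\\
\pi_\ep=\frac{p-\overline p-c^2(\vr-\vrb)-A\vr(s-\overline s)}{\ep^2\vrb},\qquad
h_\ep=\frac{\vr e-\vrb\,\overline e-(\overline e+\overline p/\vrb)(\vr-\vrb)-\vtb\vr(s-\overline s)}{\ep^2\vrb}.
\end{gather*}
The total mass is $\mathcal M=\vrb|\Omega_t|$, so $\av{R_\ep}=0$. We divide \eqref{w1}--\eqref{w3} by $\mathcal M$ and use the continuity equation with the test functions $\varphi$, $\overline s\varphi$ and $\vW\cdot\vph$. This gives
\begin{align}
\ddt\av{R_\ep\varphi}&=\av{R_\ep D_t\varphi+\ep^{-1}\vm_\ep\cdot\nabla\varphi},\label{C}\\
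\ddt\av{S_\ep\varphi}&=\av{S_\ep D_t\varphi+\Big(S_\ep\vv_\ep-\frac{\kappa(\vt)}{\vrb\vt}\nabla\Theta_\ep\Big)\cdot\nabla\varphi}+\frac{\sigma_\ep[\varphi]}{\ep\mathcal M},\label{S}\\
\ddt\av{\vm_\ep\cdot\vph}&=\av{\vm_\ep\cdot D_t\vph+(\ep^{-1}q_\ep+\pi_\ep)\Div\vph}+\mathcal F_\ep[\vph].\label{M}
\end{align}
Here $\sigma_\ep[\varphi]$ is the time marginal of $\varphi\sigma_\ep$, and
\[
\mathcal F_\ep[\vph]=\av{\big(\vm_\ep\otimes\vv_\ep-\vrb^{-1}\tS\big):\nabla\vph+\Big(R_\ep\nabla F-\frac{\vr}{\vrb}D_t\vW-\vm_\ep\cdot\nabla\vW\Big)\cdot\vph}.
\]

\subsection{Uniform estimates}

We use the Helmholtz function of \cite[Chapter 5]{FN}, now centred at the moving state \eqref{ref}.

\begin{Lemma}
For a.a.\ $\tau\in(0,T)$,
\begin{multline}\label{E}
\Big[\av{\tfrac12\vm_\ep\cdot\vv_\ep+h_\ep-R_\ep\tF}\Big]_0^\tau+\frac1{\ep^2\mathcal M}\int_{\overline{Q_\tau}}\vtb\dd\sigma_\ep\\
\le\int_0^\tau\av{\big(\vrb^{-1}\tS-\vm_\ep\otimes\vv_\ep\big):\nabla\vW-\vm_\ep\cdot D_t\vW-d\,\pi_\ep-R_\ep D_t\tF}.
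\end{multline}
\end{Lemma}

\begin{proof}
By \eqref{w2} with $\vph=\vW-\vV$, inequality \eqref{w4} holds with $\vW$ in place of $\vV$. Adding the continuity equation tested by $\frac12|\vW|^2$, we get
\[
\Big[\int_{\Omega_t}\Big(\frac\vr2|\vv_\ep|^2+\frac{\vr e}{\ep^2}-\frac{\vr F}\ep\Big)\Big]_0^\tau\le\int_{Q_\tau}\Big(\tS:\nabla\vW-\vr\vv_\ep\cdot(D_t+\vv_\ep\cdot\nabla)\vW-\frac{d\,p}{\ep^2}-\frac\vr\ep D_tF\Big).
\]
In the two terms containing $F$ we may replace $\vr$ by $\vr-\vrb$, by \eqref{Wprop}, and then $F$ by $\tF$, since $\av{R_\ep}=0$. Next, $\ep^2\mathcal M\av{h_\ep}=\int_{\Omega_t}(\vr e-\vtb\vr(s-\overline s))-\mathcal M\overline e$. Hence \eqref{w3} with $\varphi=\vtb$ and \eqref{thermo} yield
\[
\big[\ep^2\mathcal M\av{h_\ep}\big]_0^\tau=\Big[\int_{\Omega_t}\vr e\Big]_0^\tau-\int_{\overline{Q_\tau}}\vtb\dd\sigma_\ep+\int_{Q_\tau}d\,\big(\overline p+A\vr(s-\overline s)\big).
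\]
Finally, $\int_{\Omega_t}(p-\overline p-A\vr(s-\overline s))=\ep^2\mathcal M\av{\pi_\ep}$, again because $\av{R_\ep}=0$.
\end{proof}

Fix a rectangle $\mathcal O=[\vr_*,\vr^*]\times[\vt_*,\vt^*]\subset(0,\infty)^2$ containing the curve $(\vrb,\vtb)$ in its interior. The essential set is $\{(\vr,\vt)\in\mathcal O\}$ and the residual set is its complement in $Q_T$. We write $f=[f]_{ess}+[f]_{res}$ accordingly. As in \cite[Lemma 5.1]{FN},
\begin{equation}\label{coerc}
[h_\ep]_{ess}\simeq[R_\ep^2+\Theta_\ep^2]_{ess},\qquad\ep^2[h_\ep]_{res}\simeq[1+\vr e+\vr|s|]_{res}.
\end{equation}
The constants are uniform in $t$. Indeed, $H_\theta=\vr(e-\theta s)$ satisfies $\partial_\vt H_\theta=(1-\theta/\vt)\vr\,\partial_\vt e$ and $\partial^2_\vr H_\theta(\vr,\theta)=\partial_\vr p(\vr,\theta)/\vr$, where $\vr\,\partial_\vt e\ge4a\vt^3$. For $\theta=\vtb$ this gives the first relation and $\ep^2h_\ep\gtrsim1+\vr$ on the residual set. The rest follows from $\vr e=2H_{\vtb}-H_{2\vtb}$ and $H_{2\vtb}\ge-C(1+\vr)$.

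Taylor's formula with \eqref{thermo} on the essential set, and \eqref{growth}, \eqref{coerc} on the residual set, give
\begin{equation}\label{lin}
|\pi_\ep|\lesssim h_\ep,\qquad\Theta_\ep=\zeta\big(S_\ep+\alpha(q_\ep+\tF)\big)+O(\ep h_\ep),\qquad R_\ep=c^{-2}(q_\ep+\tF)-\alpha\zeta S_\ep.
\end{equation}
The last identity is just the definition of $q_\ep$.

\begin{Lemma}\label{l:est}
We have
\begin{equation}\label{est}
\esssup_t\av{\vm_\ep\cdot\vv_\ep+h_\ep}\lesssim1,\qquad\sigma_\ep(\{t<T\})+\esssup_t\av{[1+\vr^{5/3}+\vt^4+\vr|s|]_{res}}\lesssim\ep^2.
\end{equation}
The following families are bounded:
\begin{gather*}
\vv_\ep,\Theta_\ep,\ell_\ep\ \text{ in }L^2W^{1,2};\qquad[\vv_\ep]_{ess},[R_\ep]_{ess},[S_\ep]_{ess},\Theta_\ep\ \text{ in }L^\infty L^2;\\
\vm_\ep\ \text{ in }L^\infty L^{5/4};\qquad\vm_\ep\otimes\vv_\ep\ \text{ in }L^2L^{30/29};\qquad\tS\ \text{ in }L^2L^{4/3}.
\end{gather*}
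The following families tend to zero:
\begin{gather*}
[R_\ep]_{res}\ \text{ in }L^\infty L^{5/3};\qquad[S_\ep]_{res}\ \text{ in }L^\infty L^1\cap L^2L^{6/5};\qquad\vm_\ep-\vv_\ep,\ [\vv_\ep]_{res}\ \text{ in }L^2L^{30/23};\\
\tS-\tS(\vtb,\nabla\vu_\ep),\quad\Big(\frac{\kappa(\vt)}{\vrb\vt}-\varkappa\Big)\nabla\Theta_\ep\quad\text{in }L^2L^1.
\end{gather*}
\end{Lemma}

\begin{proof}
From $|\tS|^2\lesssim(1+\vt)\tS:\nabla\vu_\ep$ we get $|\tS:\nabla\vW|\le\frac{\vtb}{2\vt}\tS:\nabla\vu_\ep+C(1+h_\ep)$. The first term is absorbed by the entropy production in \eqref{E}. Moreover, $\av{|R_\ep|}\lesssim\av{h_\ep}^{1/2}+\ep\av{h_\ep}$, $|\vm_\ep|\lesssim\vr+\vm_\ep\cdot\vv_\ep$ and $|\pi_\ep|\lesssim h_\ep$. Gronwall's lemma and \eqref{coerc} give \eqref{est}.

By \eqref{p3}, the trace-free symmetric part of $\nabla\vu_\ep$, $\nabla\Theta_\ep$ and $\nabla\ell_\ep$ are bounded in $L^2(Q_T)$. Korn's inequality \cite[Section 10.9]{FN} bounds the $W^{1,2}$-norm of a field by the $L^2$-norms of the field and of its trace-free symmetric gradient. Its constant is uniform in $t$, since nearby domains differ by a map $C^1$-close to the identity. Together with $\|[f]_{res}\|_{L^2}\lesssim\ep^{2/3}\|f\|_{L^6}$, this gives the bounds in $L^2W^{1,2}$. The other bounds follow from \eqref{est} and H\"older's inequality.

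For the convergences, note that $\vm_\ep-\vv_\ep=\ep R_\ep\vv_\ep$, $\|[R_\ep]_{res}\|_{L^{5/3}}\lesssim\ep^{1/5}$ and $\|[S_\ep]_{res}\|_{L^1}\lesssim\ep$. By \eqref{growth},
\[
\|[S_\ep]_{res}\|_{L^{6/5}}\lesssim\ep^{2/3}+\|[\vr]_{res}\|_{L^{3/2}}\|\ell_\ep\|_{L^6}.
\]
The residual heat flux is the product of $[\sqrt\kappa]_{res}$, which tends to zero in $L^\infty L^2$, and $\sqrt\kappa\,\vt^{-1}\nabla\Theta_\ep$, which is bounded in $L^2(Q_T)$. In the remaining terms the differences of the transport coefficients tend to zero in $L^\infty L^2$.
\end{proof}

This proves the first estimate of Theorem \ref{t:main}. We pass to a subsequence along which $\vu_\ep$, $\Theta_\ep$, $R_\ep$, $S_\ep$ converge weakly to $\vU$, $\Theta$, $R$, $S$. All these limits lie in $L^\infty L^2$. We put $\vv=\vU-\vW$.

\subsection{Limit in the continuity equation}

Multiplying \eqref{C} by $\ep$ we obtain $\int_0^\tau\av{\vv\cdot\nabla\varphi}=0$ for all $\varphi$. Thus $\Div\vv=0$ and $\vv\cdot\vn=0$, which is \eqref{OB1} with its boundary condition.

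\subsection{Limit in the balance of entropy}

Multiplying \eqref{M} by $\ep$, we see that the weak limit of $q_\ep$ does not depend on $x$. By \eqref{S} with $\varphi=1$ and \eqref{data}, $\av{q_\ep}=A\av{S_\ep}=O(\ep)$. Hence $q_\ep\rightharpoonup0$, and \eqref{lin} gives
\begin{equation}\label{bous}
S=\Theta/\zeta-\alpha\tF,\qquad R=c^{-2}\tF-\alpha\zeta S=(c^{-2}+\alpha^2\zeta)\tF-\alpha\Theta.
\end{equation}
By \eqref{S}, $\av{S_\ep\varphi}$ is bounded in $BV(0,T)$ for every $\varphi\in C^1(\overline{Q_T})$. Since $[S_\ep]_{ess}$ is bounded in $L^\infty L^2$ and $L^2$ embeds compactly in $(W^{1,2})^*$, it follows that
\begin{equation}\label{Sweak}
[S_\ep]_{ess}\to S\quad\text{strongly in }L^2(W^{1,2})^*.
\end{equation}
So we can pass to the limit in the term $S_\ep\vv_\ep\cdot\nabla\varphi$, first for smooth $\varphi$ and then by density. This yields \eqref{OBw2}.

\subsection{Limit in the momentum equation}

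Take $\vph$ with $\Div\vph=0$ in \eqref{M}. Lemma \ref{l:est} allows us to pass to the limit in every term except the convective one. By \eqref{bous}, $R\nabla F$ differs from $-\alpha\Theta\nabla F$ by a gradient. Adding the identity $\ddt\av{\vW\cdot\vph}=\av{(D_t+\vv\cdot\nabla)(\vW\cdot\vph)}$, we arrive at \eqref{OBw1}, provided that
\begin{equation}\label{goal}
\int_0^\tau\av{\vm_\ep\otimes\vv_\ep:\nabla\vph}\to\int_0^\tau\av{\vv\otimes\vv:\nabla\vph}.
\end{equation}

\section{Limit in the convective term}\label{s:convec}

\subsection{Compactness of the solenoidal part}

Choose linearly independent solenoidal fields in $C_c^\infty(\Omega_0)$ whose span is dense in $\mathbf H_0(L^2)$. Let $\vph_k\in C^1(\overline{Q_T})$ be their Piola transforms under $\vX(t,\cdot)$. These are solenoidal and span a dense subspace of $\Ht(L^2)$. By \eqref{M}, $\av{\vm_\ep\cdot\vph_k}$ is bounded in $W^{1,2}(0,T)$. Therefore $\av{(\vv_\ep-\vv)\cdot\vph_k}\to0$ in $L^2(0,T)$.

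Let $\mathbf H_{t,n}$ be the orthogonal projection onto the span of $\vph_1,\dots,\vph_n$. The norm of $\Ht-\mathbf H_{t,n}:W^{1,2}\to L^2$ is continuous in $t$ and decreases to zero by Rellich's theorem. By Dini's theorem it does so uniformly in $t$. Hence
\begin{equation}\label{sol}
\Ht[\vu_\ep-\vU]\to0\quad\text{in }L^2(Q_T).
\end{equation}

\subsection{Acoustic equation on a finite number of modes}\label{s:modes}

By the min-max principle, $\Lambda_j$ is continuous and $\Lambda_j(t)\simeq\Lambda_j(0)$ uniformly in $j$. Individual eigenfunctions need not be continuous in $t$, so we work with spectral clusters, as in \cite{FKNNS,KMNW}.

For each $t_0\in[0,T]$ there are arbitrarily large $M$ such that $\Lambda_M<\Lambda_{M+1}$ on a closed interval $I$ which is a neighbourhood of $t_0$ in $[0,T]$. The Riesz projection of $N_t$ associated with $\Lambda_1^{-1},\dots,\Lambda_M^{-1}$ is $C^1$ in $t$. After shrinking $I$, Gram--Schmidt orthogonalisation gives a basis $e_1,\dots,e_M\in C^1(I;C^{2+\nu})$ of its range with $\av{e_ie_j}=\delta_{ij}$. We call this a \emph{chart}. Put
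\[
L_{ij}=\av{\nabla e_i\cdot\nabla e_j},\qquad\vg_i=\sum_j(L^{-1/2})_{ij}\nabla e_j,\qquad\sy_i=c^{-1}\av{q_\ep e_i},\qquad\sz_i=\av{\vm_\ep\cdot\vg_i}.
\]
The fields $\vg_i$ are orthonormal and tangent to $\Gamma_t$, and $\Div\vg_i=-\sum_j(L^{1/2})_{ij}e_j$. We test \eqref{C}, \eqref{S}, \eqref{M} by $ce_i$, $Ae_i/c$, $\vg_i$, respectively, and obtain
\begin{equation}\label{ode}
\sy'=\frac c\ep L^{1/2}\sz+f^1+f^0,\qquad\sz'=-\frac c\ep L^{1/2}\sy+f^2.
\end{equation}
Here $f^0$ is a measure of total variation $O(\ep)$, and
\begin{align}
f^1_i&=\av{\frac{q_\ep}cD_te_i+\Big(c'R_\ep+\Big(\frac Ac\Big)'S_\ep-D_t\frac{\tF}c\Big)e_i+\frac Ac\Big(S_\ep\vv_\ep-\frac{\kappa(\vt)}{\vrb\vt}\nabla\Theta_\ep\Big)\cdot\nabla e_i},\label{f1}\\
f^2_i&=\av{\vm_\ep\cdot D_t\vg_i+\pi_\ep\Div\vg_i}+\mathcal F_\ep[\vg_i].\label{f2}
\end{align}
By Lemma \ref{l:est}, $\sy$ and $\sz$ are bounded in $L^\infty(I)$. Each of $f^1,f^2$ is bounded in $L^2(I)$ up to a term tending to zero in $L^1(I)$.

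Diagonalising the matrices $L(t)$ measurably, we choose eigenfunctions $\omega_j$ which are measurable in $t$. Set
\[
y_j=c^{-1}\av{q_\ep\omega_j},\qquad z_j=\av{\vm_\ep\cdot\va_j},\qquad Z_j^\pm=y_j\pm\mathrm iz_j.
\]
On a chart we have $\omega=\mathsf Oe$, $y=\mathsf O\sy$ and $z=\mathsf O\sz$, where $\mathsf O(t)$ is a measurable orthogonal matrix independent of $\ep$. We pass to a subsequence along which all products of at most three of the $y_j,z_j$ converge weakly$^*$ in $L^\infty(0,T)$. The limits of such products are denoted by a bar.

\begin{Lemma}\label{l:aver}
For $n\le3$, signs $\iota_1,\dots,\iota_n$ and indices $j_1,\dots,j_n$,
\[
(\iota_1\lambda_{j_1}+\dots+\iota_n\lambda_{j_n})\,\overline{Z_{j_1}^{\iota_1}\cdots Z_{j_n}^{\iota_n}}=0\quad\text{a.e. in }(0,T).
\]
\end{Lemma}

\begin{proof}
On a chart, $\mathsf Z^\pm=\sy\pm\mathrm i\sz$ satisfies $\ep(\mathsf Z^\pm)'=\mp\mathrm icL^{1/2}\mathsf Z^\pm+O(\ep)$ in the sense of measures. Apply the product rule for $BV$ functions to $\mathsf Z^{\iota_1}\otimes\dots\otimes\mathsf Z^{\iota_n}$. This tensor is bounded, so $\ep$ times its derivative tends to zero in distributions. Hence its weak$^*$ limit is annihilated by $\sum_l\iota_lL^{1/2}_{(l)}$, where $L^{1/2}_{(l)}$ acts on the $l$-th factor. Conjugation by $\mathsf O$ gives the claim.
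\end{proof}

For $n=1$ the lemma says that $y_j,z_j\rightharpoonup0$. For $n=2$ it says that $\overline{Z_j^+Z_k^+}=0$, and that $\overline{Z_j^+Z_k^-}=0$ where $\Lambda_j\ne\Lambda_k$. Thus $\overline{y_jy_k}=\overline{z_jz_k}$ is a nonnegative symmetric matrix whose blocks correspond to the eigenspaces. We diagonalise it by a further measurable rotation inside each eigenspace. With this final choice of the $\omega_j$,
\begin{equation}\label{second}
\overline{y_jy_k}=\overline{z_jz_k}=E_j\delta_{jk},\qquad J_{jk}:=\overline{y_jz_k}=-J_{kj},\qquad J_{jk}=0\ \text{ where }\Lambda_j\ne\Lambda_k.
\end{equation}
Bessel's inequality for $[q_\ep]_{ess}$ shows that $E=\sum_jE_j\in L^\infty(0,T)$.

We write $f_\ep\approx\sum_jf_{j,\ep}$ if $\lim_{M\to\infty}\limsup_{\ep\to0}\|f_\ep-\sum_{j\le M}f_{j,\ep}\|_{L^2(Q_T)}=0$. Since $\sum_j\Lambda_j\av{\vv_\ep\cdot\va_j}^2=\av{|\Div\vv_\ep|^2}$ and $z_j-\av{\vv_\ep\cdot\va_j}\to0$ in $L^2(0,T)$, relation \eqref{sol} gives
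\begin{equation}\label{uexp}
\vu_\ep-\vU\approx\sum_jz_j\va_j.
\end{equation}

\subsection{Compactness of the pressure in space}

The entropy production does not control the gradient of the density, so the analogue of \eqref{uexp} for the pressure needs a different argument. We use the test function from the pressure estimates of Lions \cite{Li} to prove equipartition of the whole acoustic energy. We then subtract the equipartition \eqref{second} of the low modes.

Let $\mathcal G_\ep=\{h_\ep\le1/\ep\}$. It is contained in the essential set, and $|\vr-\vrb|+|\vt-\vtb|\lesssim\sqrt\ep$ on it. The time slices of its complement $\mathcal G_\ep^c$ have measure $O(\ep)$. A hat denotes multiplication by the indicator function of $\mathcal G_\ep$.

\begin{Lemma}\label{l:press}
We have $\int_{\mathcal G_\ep^c}h_\ep\to0$, $\widehat S_\ep\to S$ in $L^2(Q_T)$, and
\begin{equation}\label{qexp}
\widehat q_\ep\approx c\sum_jy_j\omega_j,\qquad\widehat R_\ep-R\approx c^{-1}\sum_jy_j\omega_j,\qquad\Theta_\ep-\Theta\approx c\alpha\zeta\sum_jy_j\omega_j.
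\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: equipartition.} Let $B$ be nondecreasing, with $B(\vr)=\vr$ for $\vr\le\vr^*$ and $B$ constant for large $\vr$. Put
\[
b=B(\vr)-\vrb,\qquad\vph_\ep=\nabla N_t[b],\qquad\Xi_\ep=(q_\ep+\ep\pi_\ep)\frac b{\ep\vrb}=\frac{(p-\overline p-\ep\vrb\tF)\,b}{\ep^2\vrb^2}.
\]
The function $b$ is bounded, $\|b\|_{L^\infty L^2}\lesssim\ep$, and $\av b=\av{B(\vr)-\vr}=O(\ep^2)$. Hence $b\to0$ in $L^\infty L^r$ and $\vph_\ep\to0$ in $L^\infty W^{1,r}$ for all $r<\infty$. By \eqref{w1},
\[
\partial_tb+\Div(b\vV)=-\Div\big(\vrb\vv_\ep+b(\vu_\ep-\vV)\big)-(\vr B'-B)\Div\vu_\ep
\]
weakly, with zero flux through the moving boundary. Here $b(\vu_\ep-\vV)\to0$ in $L^2L^5$. The last term is supported in the residual set, so it tends to zero in $L^2L^{15/8}$. We pull the weak Neumann problem for $N_t[b]$ back to $\Omega_0$ and differentiate it in time. The terms in which the derivative falls on the coefficients tend to zero with $b$. Using $W^{1,15/8}\subset L^5$, we find
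\[
D_t\vph_\ep-\vrb\,\Hpt[\vv_\ep]\to0\quad\text{in }L^2L^5.
\]

Since $\vt\in L^\infty L^4\cap L^2L^6\subset L^{14/3}(Q_T)$, we have $p\in L^r(Q_T)$ for some $r>1$. By density, $\psi\vph_\ep/\vrb$ with $\psi\in C_c^1(0,T)$ is therefore admissible in \eqref{M}. Lemma \ref{l:est} shows that $\mathcal F_\ep[\vph_\ep]\to0$ and $\av{\vm_\ep\cdot\vph_\ep}\to0$ in $L^1(0,T)$. As $\Div\vph_\ep=\av b-b$, we obtain
\[
\int_0^T\psi\av{\Xi_\ep}=\int_0^T\psi\av{|\Hpt[\vv_\ep]|^2}+o(1)\to\int_0^T\psi E,
\]
by \eqref{uexp} and \eqref{second}. Since $|\Xi_\ep|\lesssim1+h_\ep$, the functions $\av{\Xi_\ep}$ are uniformly bounded. Hence
\begin{equation}\label{equi}
\int_0^T\av{\Xi_\ep}\to\int_0^TE.
\end{equation}

\emph{Step 2: a pointwise bound.} We claim that, for some $c_0>0$,
\begin{equation}\label{point}
\Xi_\ep\ge c_0h_\ep-C\mathcal R_\ep,\qquad\mathcal R_\ep=1+\Theta_\ep^2+\ep^2\Theta_\ep^4+\ep^{-1}[\vr|\ell_\ep|]_{res}.
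\end{equation}
On the essential set this follows from $\partial_\vr p\gtrsim1$ and \eqref{coerc}. On the residual set $\ep^2h_\ep\lesssim1+p+\ep\vr|\ell_\ep|$, so it suffices to show that $\ep^2\Xi_\ep\ge c_1(1+p)-C|\vt-\vtb|^4$ with $c_1>0$.

Choose $\delta>0$ such that $|\vt-\vtb|\le\delta$ implies $\vt\in[\vt_*,\vt^*]$, $p(\vr_*,\vt)\le\overline p-\delta$ and $p(\vr^*,\vt)\ge\overline p+\delta$. If $|\vt-\vtb|\le\delta$, then $\vr\notin[\vr_*,\vr^*]$. So $p-\overline p$ and $b$ have the same sign, $|b|\gtrsim1$ and $|p-\overline p|\gtrsim1+p$. If $|\vt-\vtb|>\delta$, then $1+\vt^4\lesssim|\vt-\vtb|^4$. In that case either $\vr\le\vr^*$ and $1+p+\ep^2|\Xi_\ep|\lesssim1+\vt^4$, or $\vr>\vr^*$ and $b\gtrsim1$. This proves \eqref{point}.

Moreover, $\int_{\mathcal G_\ep^c}\mathcal R_\ep\to0$. Indeed, $\Theta_\ep$ is bounded in $L^{10/3}(Q_T)$, $\vt-\vtb\to0$ in $L^\infty L^3$, and
\[
\av{\ep^2\Theta_\ep^4}\lesssim\|\vt-\vtb\|_{L^3}^2\|\Theta_\ep\|_{L^6}^2,\qquad\ep^{-1}\av{[\vr|\ell_\ep|]_{res}}\lesssim\ep^{2/3}\|\ell_\ep\|_{L^6}.
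\]

\emph{Step 3: subtraction of the low modes.} On $\mathcal G_\ep$ we have $\Xi_\ep=q_\ep R_\ep+O(\sqrt\ep\,h_\ep)$ and $\ep h_\ep\le\sqrt{\ep h_\ep}$. So \eqref{lin} gives, with errors tending to zero in $L^2(Q_T)$,
\begin{equation}\label{linhat}
\widehat R_\ep=(c^{-2}+\alpha^2\zeta)(\widehat q_\ep+\tF)-\alpha\Theta_\ep+o(1),\qquad\widehat S_\ep=\Theta_\ep/\zeta-\alpha(\widehat q_\ep+\tF)+o(1).
\end{equation}
Let $P_M$ be the orthogonal projection onto the span of $1,\omega_1,\dots,\omega_M$, and let $P_M^\perp=1-P_M$. Removing the hat changes $q_\ep$, $R_\ep$, $S_\ep$ by $o(1)$ in $L^\infty L^1$. By \eqref{lin} and \eqref{Sweak} we have, in $L^2(0,T)$,
\[
\av{\widehat q_\ep}=o(1),\qquad\av{\widehat q_\ep\omega_j}=cy_j+o(1),\qquad\av{\widehat R_\ep\omega_j}=c^{-1}y_j+\av{R\omega_j}+o(1).
\]
Thus $\int_0^T\langle P_M\widehat q_\ep\,P_M\widehat R_\ep\rangle\to\int_0^T\sum_{j\le M}E_j$. On the other hand, $\tF$ and $\Theta_\ep$ are bounded in $L^2W^{1,2}$, so \eqref{linhat} yields
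\[
\int_0^T\av{P_M^\perp\widehat q_\ep\,P_M^\perp\widehat R_\ep}\ge\int_0^T\frac1{2c^2}\av{|P_M^\perp\widehat q_\ep|^2}-\frac C{\Lambda_{M+1}(0)}-o(1).
\]
We insert these two relations in \eqref{equi}, and use \eqref{point} on $\mathcal G_\ep^c$. The result is
\[
\limsup_{\ep\to0}\Big(\int_{Q_T}|P_M^\perp\widehat q_\ep|^2+\int_{\mathcal G_\ep^c}h_\ep\Big)\lesssim\int_0^T\sum_{j>M}E_j+\frac1{\Lambda_{M+1}(0)},
\]
with a constant independent of $M$. Letting $M\to\infty$ proves the claims on $h_\ep$ and $\widehat q_\ep$. By \eqref{linhat} the high modes of $\widehat S_\ep$ are small in the same sense, and its low modes converge by \eqref{Sweak}. So $\widehat S_\ep\to S$ in $L^2(Q_T)$. The other two expansions follow from \eqref{linhat} and \eqref{bous}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:main}}

Part (ii) follows from \eqref{sol}, \eqref{second}, \eqref{uexp} and Lemma \ref{l:press}. For part (i), note that $(\vm_\ep-\vv_\ep)\otimes\vv_\ep\to0$ in $L^1(Q_T)$. Hence
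\begin{equation}\label{mv}
\vm_\ep\otimes\vv_\ep\rightharpoonup\vv\otimes\vv+\sum_jE_j\,\va_j\otimes\va_j\quad\text{in }L^1(Q_T).
\end{equation}
As in \cite{LM}, the acoustic part contributes only a gradient, because $\Div(\va_j\otimes\va_j)=\frac12\nabla(|\va_j|^2-\omega_j^2)$ and $\va_j\cdot\vn=0$. This proves \eqref{goal}.

For part (iii), take a chart at $t_0=0$ with $\sum_{j\le M}E_j^0>0$. This sum is the limit of the initial values of $\frac12(|\sy|^2+|\sz|^2)$. The singular terms of \eqref{ode} cancel in the derivative of that quantity. The bounds on $f^0,f^1,f^2$ then give $\sum_{j\le M}E_j(\tau)\ge\sum_{j\le M}E_j^0-C\sqrt\tau$ for a.a.\ $\tau\in I$. \qed

\section{Limit in the energy balance}\label{s:energy}

\subsection{Quadratic terms}

Regard $e$ as a function of $(\vr,s)$. It is of class $C^3$, since its derivatives are $p/\vr^2$ and $\vt$. Put $G(t,\xi_1,\xi_2)=\xi_1e(\vrb(t)\xi_1,\overline s+\xi_2/\xi_1)$. Then $G=\vr e/\vrb$ and $\partial_tG=-d\,p/\vrb$.

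The quantities $\ep^2h_\ep$ and $\ep^2\pi_\ep$ are the first order Taylor remainders of $G$ and $p/\vrb$ at $\xi=(1,0)$, evaluated at $\xi=(1+\ep R_\ep,\ep S_\ep)$. Let $\mathcal Q_t$ and $\mathcal P_t$ be the corresponding quadratic Taylor terms. By \eqref{thermo},
\begin{equation}\label{Q}
\mathcal Q_t(R,S)=\frac{(c^2R+AS)^2}{2c^2}+\frac\zeta2S^2,\qquad-d\,\mathcal P_t=\partial_t\mathcal Q_t.
\end{equation}
Taylor's formula on $\mathcal G_\ep$ and Lemma \ref{l:press} give
\begin{equation}\label{quad}
h_\ep-\mathcal Q_t(R+c^{-2}\widehat q_\ep,S)\to0,\qquad\pi_\ep-\mathcal P_t(R+c^{-2}\widehat q_\ep,S)\to0\qquad\text{in }L^1(Q_T).
\end{equation}

\subsection{Energy of the acoustic modes}

We prove parts (i) and (ii) of Theorem \ref{t:acoustic}. Cover $[0,T]$ by charts with $M$ so large that $\chi$ vanishes near $\Lambda_j(t)$ for $j>M$. On a chart put
\[
\mathcal E_\ep=\tfrac12\big(\sy\cdot\chi(t,L)\sy+\sz\cdot\chi(t,L)\sz\big).
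\]
Then $\mathcal E_\ep\rightharpoonup\sum_j\chi_jE_j$, where $\chi_j=\chi(t,\Lambda_j)$, and the initial values converge to $\sum_j\chi_jE_j^0$. Since $\chi(t,L)$ commutes with $L^{1/2}$, the singular terms in \eqref{ode} cancel:
\begin{equation}\label{dE}
\mathcal E_\ep'=\tfrac12\big(\sy\cdot\chi(t,L)'\sy+\sz\cdot\chi(t,L)'\sz\big)+\sum_j\chi_j\big(y_j(\mathsf Of^1)_j+z_j(\mathsf Of^2)_j\big)+O(\ep).
\end{equation}
The components of $\mathsf Of^1$, $\mathsf Of^2$ are given by \eqref{f1}, \eqref{f2} with $e_i$, $\vg_i$, $D_te_i$, $D_t\vg_i$ replaced by $\omega_j$, $\va_j$, $\dot\omega_j=\sum_i\mathsf O_{ji}D_te_i$, $\dot\va_j=\sum_i\mathsf O_{ji}D_t\vg_i$. The matrix $\mathsf O$ is never differentiated.

Differentiating the orthonormality relations and the definition of $L$ by \eqref{Wprop}, we find
\[
\av{\omega_j\dot\omega_j}=\av{\va_j\cdot\dot\va_j}=0,\qquad(\mathsf OL'\mathsf O^t)_{jj}=2\av{\nabla\omega_j\cdot\nabla\dot\omega_j-\nabla\omega_j\otimes\nabla\omega_j:\nabla\vW}=2\beta_j\Lambda_j.
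\]
By \eqref{second}, the first term on the right of \eqref{dE} therefore converges to $\sum_j(\partial_t\chi+2\beta_j\Lambda_j\partial_\Lambda\chi)E_j$.

Let $\vw_\ep=\vu_\ep-\vU$. By \eqref{second}, \eqref{uexp} and \eqref{qexp}, weakly in $L^2(Q_T)$,
\begin{gather*}
y_j\widehat q_\ep\rightharpoonup cE_j\omega_j,\qquad z_j\widehat q_\ep\rightharpoonup c\sum_kJ_{kj}\omega_k,\qquad y_j\vw_\ep\rightharpoonup\sum_kJ_{jk}\va_k,\\
z_j\vw_\ep\rightharpoonup E_j\va_j,\qquad y_j(\Theta_\ep-\Theta)\rightharpoonup c\alpha\zeta E_j\omega_j.
\end{gather*}
The last two limits hold also weakly in $L^2W^{1,2}$. By Lemmas \ref{l:est}, \ref{l:press} and \eqref{quad}, we may make the following substitutions in \eqref{f1}, \eqref{f2}, with errors tending to zero in $L^1(I)$. We replace $S_\ep$ by $S$, $q_\ep$ by $\widehat q_\ep$, $R_\ep$ by $R+c^{-2}\widehat q_\ep$, $\vm_\ep$ and $\vv_\ep$ by $\vv+\vw_\ep$, and $\pi_\ep$ by $\mathcal P_t(R+c^{-2}\widehat q_\ep,S)$. In the coefficients we replace $(\vr,\vt)$ by $(\vrb,\vtb)$.

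Terms independent of $\ep$ contribute nothing to \eqref{dE}, because $y_j,z_j\rightharpoonup0$. The remaining terms are of three kinds.

\emph{Diagonal linear terms.} Those containing $\dot\omega_j$ or $\dot\va_j$ give zero. So does the linearised convective term, since $\nabla\va_j$ is symmetric and $2\av{\vv\otimes\va_j:\nabla\va_j}=\av{\vv\cdot\nabla|\va_j|^2}=0$. The term $c'R_\ep$ gives $(c'/c)\chi_jE_j$, and the term $-\vm_\ep\cdot\nabla\vW$ gives $\beta_j\chi_jE_j$. As $A/c=c\alpha\zeta$, the heat flux and the viscous stress together give $-\gamma_j\chi_jE_j$.

\emph{Mixed linear terms.} They come from $S\vw_\ep$, from the part $\pi^{(1)}\widehat q_\ep$ of $\pi_\ep$ which is linear in $\widehat q_\ep$, and from $c^{-2}\widehat q_\ep\nabla F$. Here $\pi^{(1)}\in L^\infty L^2$. Each contribution has the form $\sum_{j,k}\chi_jJ_{jk}T_{jk}$. On an eigenspace, $T_{jk}$ is a multiple of, respectively,
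\[
\av{S\,\va_j\cdot\va_k},\qquad\av{\pi^{(1)}\omega_j\omega_k},\qquad\av{\omega_k\nabla F\cdot\va_j}=\lambda_j\av{F(\omega_j\omega_k-\va_j\cdot\va_k)}.
\]
These matrices are symmetric and $J$ is antisymmetric, so the contributions vanish.

\emph{Quadratic terms.} They come from $\vw_\ep\otimes\vw_\ep$ and $\widehat q_\ep^{\,2}$. By \eqref{uexp} and \eqref{qexp} they are finite combinations of triple products of amplitudes, up to an arbitrarily small error in $L^1(I)$. For a non-resonant motion every triple product tends weakly$^*$ to zero, by Lemma \ref{l:aver}. This is the only use of non-resonance.

Adding up, we obtain \eqref{law}. If $\Lambda_j$ is simple, then $\Lambda_j'=2\beta_j\Lambda_j$. We get \eqref{adiabatic} by taking $\chi=1$ near the graph of $\Lambda_j$ and $\chi=0$ near the other eigenvalues.

For part (ii), let $\chi_0\ge0$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $K=2\|\nabla\vW\|_{L^\infty}\ge2|\beta_j|$, and put $\mathcal E_n^\pm=\sum_j\chi_0(\Lambda_j\exp(\pm Kt)/n)E_j$. By \eqref{law},
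\[
(\mathcal E_n^+)'\le C\mathcal E_n^+,\qquad(\mathcal E_n^-)'\ge-C_n\mathcal E_n^-.
\]
If $E^0=0$, the first inequality gives $E=0$, and \eqref{defect} gives strong convergence. If $E^0>0$, then $\mathcal E_n^-(0)>0$ for some $n$, and $E\ge\mathcal E_n^-\ge\mathcal E_n^-(0)\exp(-C_nT)$.

\subsection{Energy inequality for the target system}

Let the data converge strongly in $L^2(\Omega_0)$. We first show that, for every motion and a.a.\ $\tau$,
\begin{equation}\label{total}
\mathcal D(\tau)+E(\tau)-E^0+\int_0^\tau\sum_j\Big(\gamma_j-\beta_j-\frac{c'}c\Big)E_j\le0.
\end{equation}
For arbitrary numbers $R$, $S$, $\tF$ we have
\[
\mathcal Q_t(R,S)-R\tF=\frac{(c^2R+AS-\tF)^2}{2c^2}+\mathcal T,\qquad\mathcal T(t,S,\tF)=\frac\zeta2S^2+\alpha\zeta S\tF-\frac{\tF^2}{2c^2}.
\]
For the limit functions \eqref{bous} the square vanishes. Hence $\partial_S\mathcal T=\Theta$, $\partial_{\tF}\mathcal T=-R$ and $\partial_t\mathcal T=(\partial_t\mathcal Q_t)(R,S)$.

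We pass to the limit in \eqref{E}, weakly in $\tau$. By \eqref{mv}, \eqref{qexp}, \eqref{Q} and \eqref{quad},
\[
\av{\tfrac12\vm_\ep\cdot\vv_\ep+h_\ep-R_\ep\tF}\rightharpoonup\av{\tfrac12|\vv|^2+\mathcal T}+E,\qquad-d\av{\pi_\ep}\rightharpoonup\av{\partial_t\mathcal T}+\frac{c'}cE.
\]
The initial energies converge to the first expression with $\vU_0$, $S_0$, $E^0$. By \eqref{mv}, the convective term produces $-\av{\vv\otimes\vv:\nabla\vW}+\sum_j\beta_jE_j$.

In the entropy production we keep only the set $\mathcal G_\ep$, on which the coefficients converge uniformly. For a nonnegative symmetric bilinear form $\mathfrak b$ we have $\mathfrak b(f,f)\ge2\mathfrak b(f,g)-\mathfrak b(g,g)$. We use this with $f=\nabla(\vu_\ep,\Theta_\ep)$ and
\[
g=\nabla\Big(\vU+\sum_{j\le M}z_j\va_j,\ \Theta+c\alpha\zeta\sum_{j\le M}y_j\omega_j\Big).
\]
As $\int_{\mathcal G_\ep^c}|g|^2\to0$, we can let $\ep\to0$ and then $M\to\infty$. The lower limit of the entropy production term in \eqref{E} is thus at least
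\[
\int_0^\tau\Big(\av{\vrb^{-1}\tS(\vtb,\nabla\vU):\nabla\vU+\varkappa|\nabla\Theta|^2}+\sum_j\gamma_jE_j\Big).
\]

From the resulting inequality we subtract the thermal identity
\begin{equation}\label{thermal}
\ddt\av{\mathcal T}=\av{\partial_t\mathcal T-R(D_t+\vv\cdot\nabla)\tF-\varkappa|\nabla\Theta|^2}.
\end{equation}
To justify it, note that the pull-back of $S$ lies in $L^2W^{1,2}$, and its time derivative lies in $L^2(W^{1,2})^*+L^1L^1$. Mollification in time shows that $S$ is continuous with values in $L^1$, and that \eqref{OB3} may be tested by $\Phi'(S)$ whenever $\Phi\in C^2$ has bounded first and second derivatives. The convective term $\av{\vv\cdot\nabla\Phi(S)}$ vanishes. Letting $\Phi(S)\to S^2/2$ gives the balance of $\av{S^2}$. Combining it with \eqref{OBw2} for the Lipschitz test function $\alpha\zeta\tF$ gives \eqref{thermal}. Since $\av{R\,\vv\cdot\nabla F}=-\av{\alpha\Theta\,\vv\cdot\nabla F}$, inequality \eqref{total} follows.

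Now let the motion be non-resonant. Take $\chi=\chi_0(\Lambda/n)$ in \eqref{law} and let $n\to\infty$, using monotone convergence for the terms with $\gamma_j$ and dominated convergence for the others. The terms of \eqref{total} other than $\mathcal D(\tau)$ then add up to zero. This proves \eqref{leray} and completes the proof of Theorem \ref{t:acoustic}. \qed

\begin{proof}[Proof of Corollary \ref{c:unique}]
Let $(\vU^*,\Theta^*)$ be the regular solution, with entropy $S^*$, and let $(\vU,\Theta)$ be any limit. Put $E_*=0$ in the non-resonant case and $E_*=E$ in the well-prepared case. By \eqref{leray} or \eqref{total}, $\mathcal D(\tau)+E_*(\tau)\le C\int_0^\tau E_*$.

We test the equation for $\vU$ by $\vU^*-\vW$, and the equation for $\vU^*$ by $\vU-\vU^*$. We test the difference of the entropy equations by $S-S^*$, which is justified as in \eqref{thermal}. Dropping the dissipation of the differences, we obtain
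\begin{multline*}
\tfrac12\av{|\vU-\vU^*|^2+|S-S^*|^2}(\tau)+E_*(\tau)\le C\int_0^\tau E_*\\
-\int_0^\tau\av{(\vU-\vU^*)\otimes(\vU-\vU^*):\nabla\vU^*+(S-S^*)(\vU-\vU^*)\cdot\nabla(S^*+\alpha\zeta F)}.
\end{multline*}
By Gronwall's lemma $(\vU,\Theta)=(\vU^*,\Theta^*)$ and $E_*=0$. Both assertions follow, the second by \eqref{defect}.
\end{proof}

\section{Genericity of non-resonant motions}\label{s:generic}

Generic non-resonance of Dirichlet eigenvalues was proved by Privat and Sigalotti \cite{PS} by means of analytic perturbations. For the Neumann frequencies we combine analyticity with the principal symbol of the second variation, in the spirit of Henry's rapidly oscillating perturbations \cite{He}.

\subsection{Perturbation of a single domain}

For a domain $\Omega$ put
\[
\Phi_M(\Omega)=\prod_{1\le i,j,k\le M}(\lambda_i+\lambda_j-\lambda_k).
\]
Let $\Omega\Subset\mathcal B$ be of class $C^2$. Let $\Omega^{\vY}=(\mathrm{id}+\vY)(\Omega)$, where $\vY$ is a small element of the $C^1$-closure of $C_c^\infty(\mathcal B;\R^3)$. The pulled-back Neumann resolvent on $W^{1,2}(\Omega)$ is analytic in $\vY$. Where $\Lambda_M<\Lambda_{M+1}$, so is the matrix $L$ of Section \ref{s:modes} in a local frame, and hence so is
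\[
\Phi_M(\Omega^{\vY})=\det\big(L^{1/2}\otimes1\otimes1+1\otimes L^{1/2}\otimes1-1\otimes1\otimes L^{1/2}\big).
\]

\begin{Lemma}\label{l:shape}
If $\Lambda_M(\Omega)<\Lambda_{M+1}(\Omega)$, then there are fields $\vY\in C_c^\infty(\mathcal B;\R^3)$, arbitrarily small in $C^1$, with $\Phi_M(\Omega^{\vY})\ne0$.
\end{Lemma}

\begin{proof}
Otherwise $\Phi_M(\Omega^{\vY})=0$ on a $C^1$-ball. Near a point of this ball at which the number of distinct values among $\Lambda_1,\dots,\Lambda_M$ is maximal, the multiplicities are constant. There each $\lambda_j$ is analytic, so one factor of $\Phi_M$ vanishes identically. We write it as $l_1+l_2-l_3$ and put $(\iota_1,\iota_2,\iota_3)=(1,1,-1)$. A boundary can be smoothed, and then flattened near a point, by $C^1$-small deformations. Hence there is a $C^\infty$ domain $D$, whose boundary $\Gamma$ contains a flat piece, such that $l_1+l_2=l_3$ for all small deformations of $D$.

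Let $\phi_k$ be any $L^2$-normalised eigenfunction with eigenvalue $l_k^2$. The multiplicities are constant, so Hadamard's formula \cite{He} applies. Under a deformation with normal velocity $f$, the derivative of $l_k^2$ is $\int_\Gamma(|\nabla\phi_k|^2-l_k^2\phi_k^2)f$. As $f$ is arbitrary,
\begin{equation}\label{had}
\sum_{k=1}^3\iota_k\big(l_k^{-1}|\nabla\phi_k|^2-l_k\phi_k^2\big)=0
\end{equation}
on $\Gamma$, and likewise on the boundary of every nearby smooth domain.

We differentiate \eqref{had} along a deformation with boundary velocity $f\vn$, $f\in C^\infty(\Gamma)$. The $\phi_k$ can be continued smoothly by the Riesz projections. Their derivatives $\dot\phi_k$ at fixed $x$ satisfy
\[
(\Delta+l_k^2)\dot\phi_k=-2l_k\dot l_k\phi_k\ \text{ in }D,\qquad\nabla\dot\phi_k\cdot\vn=\Div_\Gamma(f\nabla\phi_k)+l_k^2f\phi_k\ \text{ on }\Gamma,
\]
and $2\int_D\phi_k\dot\phi_k=-\int_\Gamma f\phi_k^2$. By a rotation of the continuation inside the eigenspace, we make $\dot\phi_k$ orthogonal to all eigenfunctions of $l_k^2$ which are orthogonal to $\phi_k$.

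Let $\mathcal N$ be the Neumann-to-Dirichlet map of the Laplacian. It is a classical pseudodifferential operator on $\Gamma$ with principal symbol $|\xi|^{-1}$, see \cite[Chapter 7]{Ta}. By duality $\|\dot\phi_k\|_{L^2(D)}\lesssim\|f\|_{L^2(\Gamma)}$, and elliptic regularity then gives
\[
|\dot l_k|+\|\dot\phi_k\|_{L^2(\Gamma)}+\|\dot\phi_k-\mathcal N\Div_\Gamma(f\nabla\phi_k)\|_{W^{1,2}(\Gamma)}\lesssim\|f\|_{L^2(\Gamma)}.
\]
Since $\nabla\phi_k$ is tangent to $\Gamma$, the derivative of \eqref{had} shows that the first order operator
\[
f\mapsto\sum_k\iota_kl_k^{-1}\nabla\phi_k\cdot\nabla_\Gamma\mathcal N\Div_\Gamma(f\nabla\phi_k)
\]
is bounded on $L^2(\Gamma)$. Its principal symbol $-|\xi|^{-1}\sum_k\iota_kl_k^{-1}(\xi\cdot\nabla\phi_k)^2$ must therefore vanish. Summing over an orthonormal tangent basis and using \eqref{had}, we obtain on $\Gamma$
\[
l_3^{-1}|\nabla\phi_3|^2=l_1^{-1}|\nabla\phi_1|^2+l_2^{-1}|\nabla\phi_2|^2,\qquad l_3\phi_3^2=l_1\phi_1^2+l_2\phi_2^2.
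\]

We differentiate the second identity along $\Gamma$ and apply the Cauchy--Schwarz inequality. Where $\phi_3\ne0$, this and the first identity give
\[
l_3|\nabla\phi_3|^2\le l_1|\nabla\phi_1|^2+l_2|\nabla\phi_2|^2\le\max(l_1,l_2)^2\,l_3^{-1}|\nabla\phi_3|^2.
\]
Since $l_3>\max(l_1,l_2)$, we get $\phi_3\nabla\phi_3=0$ on $\Gamma$. So $\phi_3$ is locally constant on $\Gamma$, and $\nabla\phi_3=0$ there.

Let the flat piece lie in $\{x_3=0\}$. By Holmgren's theorem and analyticity, $\phi_3$ is a nonzero multiple of $\cos(l_3x_3)$ throughout $D$. Then $\sin(l_3x_3)=0$ on all of $\Gamma$, which is impossible for a bounded domain.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:generic}}

Let $\mathcal V_{M,n}$ be the set of $\vV\in\mathcal V$ for which $\{t:\Phi_M(\Omega_t)=0\}$ has measure less than $1/n$. The non-resonant fields form the intersection of these sets. Each $\mathcal V_{M,n}$ is open, because $\Phi_M(\Omega_t)$ is continuous in $(\vV,t)$. By Baire's theorem it remains to prove that it is dense.

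Let $\vV$ be smooth with compact support in $[0,T]\times\mathcal B$, and let $0<\delta<\min(T,1/n)$. For $t_0\in[\delta,T]$ choose $M'\ge M$, a neighbourhood $I$ of $t_0$ and a small $r>0$ such that $\Lambda_{M'}<\Lambda_{M'+1}$ for the domains $\Omega_t^{t\vY}$ with $t\in I$ and $\|\vY\|_{C^1}<r$. By Lemma \ref{l:shape}, after shrinking $I$, there is one smooth $\vY$ in this ball with $\Phi_{M'}(\Omega_t^{t\vY})\ne0$ for all $t\in I$.

Cover $[\delta,T]$ by finitely many such intervals $I_l$, with data $M_l$, $r_l$, $\vY_l$. Let $\mathcal Y$ be the span of the $\vY_l$. For $t\in I_l$, the function $\vY\mapsto\Phi_{M_l}(\Omega_t^{t\vY})$ is analytic and not identically zero on the ball of radius $r_l$ in $\mathcal Y$. Its zero set is therefore null, and it contains the zeros of $\Phi_M$. By Fubini's theorem, almost every small $\vY\in\mathcal Y$ satisfies $\Phi_M(\Omega_t^{t\vY})\ne0$ for a.a.\ $t\in[\delta,T]$.

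For such $\vY$, the flow $(\mathrm{id}+t\vY)\circ\vX(t,\cdot)$ is generated by a smooth field in $\mathcal V_{M,n}$. This field tends to $\vV$ in $\mathcal V$ as $\vY\to0$ in $\mathcal Y$. \qed

\end{document}
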